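# The quantum group $\dot U$ and the affine Grassmannian over the semifield $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig parametrized the canonical basis $\dot{\mathbf B}$ of the modified quantum group of simply laced finite type by objects over the semifield $\mathbb Z$, compatibly with the involutions $\omega$ and $\sharp$. We give such a parametrization for every symmetrizable Kac–Moody type. It also describes the left, right and two-sided crystal components of $\dot{\mathbf B}$. In Lusztig's case we recover his parameters by a closed piecewise-linear formula. Finally, we show that the Peter–Weyl isomorphism underlying his parametrization, known in finite and affine types, does not extend to all types.

## 1. Introduction

Fix a root datum for a symmetrizable generalized Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$, $i,j\in I$, with weight lattice $X$. The simple roots and the simple coroots are assumed linearly independent. Write $\nu_i=\langle h_i,\nu\rangle$ and $n_+=\max(n,0)$.

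Let $\mathbf B$ be the canonical basis of $\mathbf f$, identified with the crystal $B(\infty)$. An element $b$ has a degree $|b|\in\sum\mathbb N\alpha_i$, and $b\mapsto b^*$ is Kashiwara's involution. For dominant $\lambda$, the set $\mathbf B(\lambda)=\{b:\varepsilon_i^*(b)\le\lambda_i\ \forall i\}$ indexes the canonical basis of the simple module $\Lambda_\lambda$.

The basis $\dot{\mathbf B}$ consists of the elements $b'\diamondsuit_\zeta b$, with leading term $b'^+b^-1_\zeta$ [L93, 25.2]. The automorphism $\omega$ and the antiautomorphism $\sharp$ of $\dot U$ both exchange $E_i$ and $F_i$, with $\omega(1_\zeta)=1_{-\zeta}$ and $\sharp(1_\zeta)=1_\zeta$. The set $\dot{\mathbf B}$ has a *left* crystal structure, and a *right* one obtained by conjugating with $*=\omega\sharp$ [K94]. A *two-sided component* is a connected component for both structures together.

### Previously known results

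- **Lusztig** [L22, Theorem 5.11] treats simply laced finite type. There every element of $\dot{\mathbf B}$ is uniquely $\beta_\lambda(b_1,b_2)$, with $\lambda$ dominant and $b_1,b_2\in\mathbf B(\lambda)$. He identifies $\mathbf B(\lambda)$ with a subset of the flag manifold over $\mathbb Z$ and describes $\omega,\sharp$ in these terms. He notes that folding gives the other finite types. The construction needs the longest Weyl group element, and it needs every element of $\dot{\mathbf B}$ to act nontrivially on some $\Lambda_\lambda$. Neither is available in infinite type.
- Related finite type models are due to Berenstein–Kazhdan [BK], Kamnitzer [Ka] and Goncharov–Shen [GS].
- In all symmetrizable types, **Kashiwara** [K94] expresses the crystal $\dot{\mathbf B}$ and its involution $*$ in terms of $\mathbf B$. The crystal $\mathbf B$ has coordinate realizations depending on an infinite word [K93, NZ]. Fang–He [FH] prove $\omega(\dot{\mathbf B})=\dot{\mathbf B}$ in symmetric types. Bao–He [BH] construct Kac–Moody flag manifolds over semifields.
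- **Beck–Nakajima** [BN, Theorem 4.18] extend the Peter–Weyl decomposition of $\dot{\mathbf B}$ to affine types. Nakashima [N] gives criteria for it in general type. Kwon [Kw] gives an RSK description in types $A_{+\infty}$ and $A_\infty$.

### The affine Grassmannian over $\mathbb Z$

We use Lusztig's monoid [L19] for the dual root datum, over the semifield $(\mathbb Z,\min,+)$. This monoid $\mathfrak G(\mathbb Z)$ has generators $x_i(a),y_i(a),t^\nu$ for $i\in I$, $a\in\mathbb Z$, $\nu\in X$. We call $a$ the *exponent*. The relations are:

- **(R1)** $x_i(a)x_i(c)=x_i(\min(a,c))$, and likewise for $y_i$.
- **(R2)** $t^0=1$, $\ t^\nu t^{\nu'}=t^{\nu+\nu'}$, $\ t^\nu x_i(a)=x_i(a+\nu_i)t^\nu$, $\ t^\nu y_i(a)=y_i(a-\nu_i)t^\nu$.
- **(R3)** $x_i(a)y_j(c)=y_j(c)x_i(a)$ for $i\ne j$.
- **(R4)** With $m=\min(0,a+c)$,
$$x_i(a)y_i(c)=y_i(c-m)\,t^{m\alpha_i}x_i(a-m),\qquad y_i(c)x_i(a)=x_i(a-m)\,t^{-m\alpha_i}y_i(c-m).$$
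- **(R5)** The braid relations, defined next.

Let $\mathcal K=\mathbb R((t))$, and let $\mathcal K_{>0}$ be the set of series with positive leading coefficient. The valuation $\mathcal K_{>0}\to\mathbb Z$ is a homomorphism of semifields. Suppose $i\neq j$ and $s_is_j$ has finite order $n$. Let $H$ be the simply connected split group of rank two, with pinning $\mathsf x_k,\mathsf y_k$ ($k=i,j$), whose $k$-th simple root takes the value $a_{kl}$ on the $l$-th simple coroot. Consider any identity
$$\mathsf y_i(c_1)\mathsf y_j(c_2)\cdots=\mathsf y_j(c'_1)\mathsf y_i(c'_2)\cdots$$
in $H(\mathcal K)$, with $n$ factors on each side and parameters in $\mathcal K_{>0}$. We impose the relation obtained by taking valuations of the parameters, both for the $y$'s and for the $x$'s.

Let $\mathfrak U^+$ and $\mathfrak U^-$ be the submonoids generated by the $x_i(a)$ and by the $y_i(a)$ respectively. Adjoining all $t^\nu$ gives $\mathfrak B^+$ and $\mathfrak B^-$. Let $\mathfrak G(\mathbb N)$ be generated by all $x_i(a),y_i(a)$ with $a\ge0$. Define
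$$\mathrm{Gr}=\mathfrak G(\mathbb Z)/\mathfrak G(\mathbb N),$$
the quotient by the equivalence relation generated by $g\sim gk$ for $k\in\mathfrak G(\mathbb N)$. It is a left $\mathfrak G(\mathbb Z)$-set with base point $o$. Its definition uses no quantum group and no choice of word.

The relations are preserved by an automorphism $\Omega$ exchanging $x_i(a)$ and $y_i(a)$, and by an antiautomorphism $\Theta$ fixing them. Both send $t^\nu$ to $t^{-\nu}$. The map $\Omega$ descends to $\mathrm{Gr}$.

### Results

Theorems A and B hold in every symmetrizable type.

**Theorem A.**

(a) For each sign, every $p\in\mathrm{Gr}$ lies in $\mathfrak U^\pm t^\nu o$ for a unique $\nu=\mu^\pm(p)$.

(b) There is a unique map $b:\mathrm{Gr}\to\mathbf B$ with $b(t^\nu o)=1$ and $b(x_i(a)p)=\tilde f_i^{\,k}b(p)$, where $k\alpha_i=\mu^-(p)-\mu^-(x_i(a)p)$. The map $(\mu^+,b):\mathrm{Gr}\to X\times\mathbf B$ is bijective. Moreover $|b(p)|=\mu^+(p)-\mu^-(p)$ and $b(\Omega p)=b(p)^*$.

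(c) For dominant $\lambda$, the map $b$ restricts to a bijection $\mathfrak G(\mathbb N)t^\lambda o\to\mathbf B(\lambda)$.

**Theorem B (main theorem).** Put $\beta(p,q)=b(q)\diamondsuit_{\mu^+(p)-\mu^+(q)}b(p)$.

(a) The map $\beta$ induces a bijection $X\backslash(\mathrm{Gr}\times\mathrm{Gr})\to\dot{\mathbf B}$, where $X$ acts diagonally.

(b) We have $\omega\beta(p,q)=\beta(q,p)$ and $\sharp\beta(p,q)=\beta(\Omega q,\Omega p)$.

(c) For $M=\mathfrak B^+,\mathfrak B^-,\mathfrak G(\mathbb Z)$, consider the equivalence relation generated by $(gp,q)\sim(p,\Theta(g)q)$ for $g\in M$. Its classes correspond under $\beta$ to the left, right and two-sided components respectively. In particular, $\beta(go,ho)\mapsto\Theta(h)g$ identifies the set of two-sided components with
$$\mathfrak G(\mathbb N)\backslash\mathfrak G(\mathbb Z)/\mathfrak G(\mathbb N).$$

For the comparison with [L22], assume simply laced finite type. Let $\mathfrak U(\mathbb Z)$ be the monoid with generators $i^a$ and relations (R1), (R5). Lusztig's set $\mathcal U_{\mathbb Z}$ is its two-sided ideal of elements written along reduced words for $w_0$. Each such word gives a bijection $\mathbb Z^{\ell(w_0)}\to\mathcal U_{\mathbb Z}$.

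The flag manifold over $\mathbb Z$ is the graph of an involution $\Phi$ of $\mathcal U_{\mathbb Z}$, denoted $\phi_{\mathbb Z}$ in [L22]. On the subset $\mathcal U_{\mathbb N}$ with nonnegative exponents there is the PBW parametrization $\mathbf u:\mathcal U_{\mathbb N}\to\mathbf B$, normalized as in [L22, 5.2]. Write $A^{\rm op}$ for the reversal of $A$. Write $A[\nu]$ for the result of adding $\nu_i$ to each exponent of each letter $i$. Put
$$D(b)=\Phi\big(\mathbf u^{-1}(b)^{\rm op}\big).$$

**Theorem C.** Assume simply laced finite type, and put $\mu=\zeta-|b|+|b'|$. Then $b'\diamondsuit_\zeta b=\beta_\lambda(b_1,b_2)$, where
$$D(b_1)=D(b')^{\rm op}[\mu]\cdot D(b),\qquad D(b_2)=D(b^*)^{\rm op}[\zeta]\cdot D(b'^*),\qquad \lambda=\mu+|b_1|.$$
The corresponding double coset is that of $t^\lambda$, and the double cosets are in bijection with the dominant weights.

Thus in Lusztig's case Theorem B is his parametrization after an explicit change of variables. The formula also tells which element $b'\diamondsuit_\zeta b$ has given parameters in [L22, 5.11].

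One could try instead to keep the product form of Lusztig's index set. The Weyl group $W$ acts on the left crystal $\dot{\mathbf B}$ by operators $S_w$, where $S_i$ reflects each $i$-string [K94, §7]. An element is *extremal* if every element of its orbit lies at an end of its $i$-string for every $i$. Let $E_\mu$ be the set of extremal elements of weight $\mu$, and let $B_0(\mu)$ be the left component of $1_\mu$. In finite and affine types the Peter–Weyl theorem is the crystal isomorphism
$$\Big(\bigsqcup_\mu B_0(\mu)\times E_\mu\Big)\Big/W\longrightarrow\dot{\mathbf B},\qquad (Z1_\mu,\beta)\mapsto Z\beta, \tag{PW}$$
where $Z$ is a monomial in the left crystal operators.

**Theorem D.** Take the Cartan matrix
$$\begin{pmatrix}2&-1&-3\\-1&2&-3\\-3&-3&2\end{pmatrix},$$
with $X=\mathbb Z^3$ via $\nu\mapsto(\nu_1,\nu_2,\nu_3)$. There is an extremal element $\beta$ of weight $\mu=(-36,30,2)$ such that
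$$\varepsilon_1(\tilde f_2^{33}\tilde f_3\,\beta)=3,\qquad \varepsilon_1(\tilde f_2^{33}\tilde f_3\,1_\mu)=0 .$$
So no crystal embedding $B_0(\mu)\to\dot{\mathbf B}$ sends $1_\mu$ to $\beta$. Nakashima's condition (C1) [N, §4.3] therefore fails, and so does (PW).

Theorem D concerns the map (PW). It does not decide whether each left component is abstractly isomorphic to some $B_0(\lambda)$.

To my knowledge these four theorems are new. Parts (a) and (b) of Theorem B combine Theorem A with [K94] and a short argument for $\omega$. The action used to prove Theorem A is modelled on the action of root subgroups on Mirković–Vilonen cycles [BG]; compare also [L22b]. Lemma 1 below is a tropical form of the basic computation for geometric crystals [BK].

## 2. A commutation formula

Consider a word
$$g=t^\mu y_{i_1}(z_1)\cdots y_{i_n}(z_n).\tag{1}$$

**Lemma 1.** Fix $i$ and $a$. Put $c_0=\mu_i-a$. For $l\ge1$ put $c_l=\min(c_{l-1},z_l)$ if $i_l=i$, and $c_l=c_{l-1}$ otherwise. Let $d_l=c_l-c_n$. Then (R2)–(R4) give $x_i(a)g=g'x_i(-c_n)$, where $g'$ is the word (1) with
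$$\mu'=\mu-d_0\alpha_i,\qquad z'_l=\begin{cases}z_l-d_{l-1}-d_l,& i_l=i,\\ z_l-a_{i_l,i}\,d_l,& i_l\ne i.\end{cases}\tag{2}$$

*Proof.* We have $x_i(a)t^\mu=t^\mu x_i(-c_0)$. If $i_l=i$, then (R4) reads
$$x_i(-c_{l-1})y_i(z_l)=y_i(z_l+d_{l-1}-d_l)\,t^{(d_l-d_{l-1})\alpha_i}x_i(-c_l).$$
Move $x_i$ to the right end in this way. The torus factors to the right of the $l$-th letter then have product $t^{-d_{l-1}\alpha_i}$. Moving them to the left by (R2) gives (2). ∎

Relations (R2)–(R4) are the valuations of subtraction-free identities in a split reductive group. For example, (R4) comes from
$$\mathsf x_i(a)\mathsf y_i(c)=\mathsf y_i\Big(\frac c{1+ac}\Big)\,\alpha_i(1+ac)\,\mathsf x_i\Big(\frac a{1+ac}\Big).$$
So for any lift of the exponents to $\mathcal K_{>0}$, the computation in Lemma 1 lifts to such a group over $\mathcal K$.

## 3. Proof of Theorem A

We make $\mathfrak G(\mathbb Z)$ act on $P=X\times\mathbf B$ and then identify $P$ with $\mathrm{Gr}$. Write $o=(0,1)$. For $p=(\nu,b)$ put
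$$\mu^+(p)=\nu,\qquad \mu^-(p)=\nu-|b|,\qquad t^\xi p=(\nu+\xi,b),$$
$$F_ip=(\nu,\tilde f_ib),\qquad F_i^*p=(\nu+\alpha_i,\tilde f_i^*b),$$
$$\varphi_i(p)=\varepsilon_i(b)+\mu^-(p)_i,\qquad \varphi_i^*(p)=\varepsilon_i^*(b)-\mu^+(p)_i,\qquad \delta_i=\varphi_i+\varphi_i^* .$$

The map $F_i$ is injective with image $\{\varepsilon_i>0\}$. It preserves $\mu^+$ and lowers $\varphi_i$ by one. Every point is obtained from some $t^\nu o$ by applying $F_i$'s. The involution $\Omega(\nu,b)=(|b|-\nu,b^*)$ exchanges starred and unstarred objects, and it exchanges $\mu^\pm$ with $-\mu^\mp$.

We use the following properties of $B(\infty)$, rewritten for $P$. See [K93, §2.2], [KS, §3.2], and the formulation in [TW, Proposition 1.4].

- **(K1)** For $i\neq j$, the maps $F_i$ and $F_j^*$ commute, $F_i$ preserves $\varphi_j^*$, and $F_j^*$ preserves $\varphi_i$.
- **(K2)** We have $\delta_i\ge0$. If $\delta_i(p)=0$, then $F_i^*p=t^{\alpha_i}F_ip$.
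- **(K3)** If $\delta_i(p)\ge1$, then $\varphi_i^*(F_ip)=\varphi_i^*(p)$ and $\varphi_i(F_i^*p)=\varphi_i(p)$. If $\delta_i(p)\ge2$, then $F_iF_i^*p=F_i^*F_ip$.

It follows that $\delta_i(F_ip)=\delta_i(F_i^*p)=(\delta_i(p)-1)_+$. Define
$$x_i(a)p=F_i^{(\varphi_i(p)-a)_+}p,\qquad y_i(a)p=(F_i^*)^{(\varphi_i^*(p)-a)_+}p,\tag{3}$$
where the superscripts denote iteration. Then
$$\varphi_i(x_i(a)p)=\min(\varphi_i(p),a),\qquad \varphi_i^*(x_i(a)p)=\max(\varphi_i^*(p),-a),\tag{4}$$
and symmetrically for $y_i(a)$.

### Step 1. Relations (R1)–(R4) hold on $P$

Relations (R1) and (R2) are immediate, and (R3) follows from (K1). By symmetry under $\Omega$, it suffices to prove the first relation in (R4). We drop the index $i$.

Suppose $a+c\ge0$. Put $k=(\varphi(p)-a)_+$ and $l=(\varphi^*(p)-c)_+$. By (4),
$$x(a)y(c)p=F^kF^{*l}p,\qquad y(c)x(a)p=F^{*l}F^kp.$$
These agree if $kl=0$. Otherwise $k+l\le\delta(p)$, and they agree by repeated use of (K3).

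Now suppose $m=a+c<0$. By the previous case we may put $q=x(-c)y(c)p=y(c)x(-c)p$. By (4), $\varphi(q)=-c$ and $\varphi^*(q)=c$, so $\delta(q)=0$. Relations (R1) and (R2) give
$$x(a)y(c)p=x(a)q=F^{-m}q,$$
$$y(c-m)t^{m\alpha}x(a-m)p=t^{m\alpha}y(c+m)q=t^{m\alpha}(F^*)^{-m}q.$$
These agree by (K2).

### Step 2. Relation (R5) holds on $P$

Fix $i,j$ and $H$ as in (R5). Call two words $R,R'$ in $y_i(\cdot),y_j(\cdot)$ *related* if their exponents have lifts to $\mathcal K_{>0}$ for which the two products in $H(\mathcal K)$ agree. We show that related words act equally on $P$.

Conjugation by $t^\nu$ preserves relatedness, and $x_k(a)$ commutes with both words if $k\ne i,j$. For $k\in\{i,j\}$, the $\Theta$-image of Lemma 1 gives
$$R\,x_k(a)=x_k(a')t^{d\alpha_k}R_1,\qquad R'x_k(a)=x_k(a')t^{d\alpha_k}R_1'.\tag{5}$$
Here $a'$ and $d$ are the same in both equations, and $R_1,R_1'$ are related. Indeed, both computations lift to $H(\mathcal K)$, where the Gauss decomposition is unique. By Lemma 1, $d>0$ exactly when $R$ contains a letter $y_k(z)$ with $z+a<0$. The same criterion applies to $R'$.

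Every point of $P$ is obtained from $o$ by applying $t^\nu$'s and $x_k(a)$'s. So it suffices to prove $Ro=R'o$ for all related pairs. Since $\mu^-(Ro)=0$, we have $\mu^+(Ro)\in\sum\mathbb N\alpha_k$, and we use induction on its height.

If all exponents in $R$ are nonnegative, then by the criterion so are those in $R'$, and both words fix $o$. Otherwise choose $k$ so that $d>0$ in (5) with $a=0$. Then
$$Ro=x_k(a')t^{d\alpha_k}R_1o,\qquad R'o=x_k(a')t^{d\alpha_k}R_1'o.$$
We have $\mu^+(R_1o)=\mu^+(Ro)-d\alpha_k$, so induction gives $Ro=R'o$.

Thus $\mathfrak G(\mathbb Z)$ acts on $P$. Since $\mathfrak G(\mathbb N)$ fixes $o$, we get an equivariant map $\mathrm{Gr}\to P$.

### Step 3. The inverse map

We construct $\psi:P\to\mathrm{Gr}$ with the following properties, by induction on the height of $|b|$ for $p=(\nu,b)$.

1. $\psi(t^\xi p)=t^\xi\psi(p)$.
2. $x_i(\varphi_i(p))$ and $y_i(\varphi_i^*(p))$ fix $\psi(p)$ for all $i$.
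3. If $p=F_iq$, then $\psi(p)=x_i(\varphi_i(p))\psi(q)$. If $p=F_j^*r$, then $\psi(p)=y_j(\varphi_j^*(p))\psi(r)$.

In height zero put $\psi(t^\nu o)=t^\nu o$. In positive height, $p$ has at least one expression $F_iq$ and at least one expression $F_j^*r$. Take any two such, and put $a=\varphi_i(p)$ and $c=\varphi_j^*(p)$. The elements $x_i(a)$ and $y_j(c)$ commute; for $i=j$ this is because $a+c\ge0$. We claim that
$$x_i(a)\psi(q)=y_j(c)\psi(r).\tag{6}$$

First suppose $i=j$ and $\delta_i(q)=0$. Then $r=t^{-\alpha_i}q$, $c=-a$, and $\varphi_i(q)=a+1=-\varphi_i^*(q)$. By induction and (R4),
$$x_i(a)\psi(q)=x_i(a)y_i(-a-1)\psi(q)=y_i(-a)t^{-\alpha_i}x_i(a+1)\psi(q)=y_i(c)\psi(r).$$

In all other cases $\varphi_j^*(q)=c$, by (K1) or (K3). Hence $q$ has the same positive value of $\varepsilon_j^*$ as $p$, and $q=F_j^*z$ for some $z$. If $i=j$, then $\delta_i(z)=\delta_i(q)+1\ge2$. So (K1) or (K3) gives $r=F_iz$ and $\varphi_i(r)=a$. Both sides of (6) then equal $x_i(a)y_j(c)\psi(z)$.

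By (6), property 3 defines $\psi(p)$ unambiguously, and property 1 follows from (R2).

For property 2, take any $i$ and write $p=F_j^*r$. By (K1)–(K3), $\varphi_i(p)\ge\varphi_i(r)$. So $x_i(\varphi_i(p))$ fixes $\psi(r)$, by induction and (R1). It also commutes with $y_j(\varphi_j^*(p))$, so it fixes $\psi(p)$. The argument for $y_i$ is symmetric.

Properties 1–3 and (R1) show that $\psi$ is equivariant. Both $P$ and $\mathrm{Gr}$ are generated by their base points, so the two maps are mutually inverse. We identify $P$ with $\mathrm{Gr}$. The two involutions $\Omega$ agree, and parts (a) and (b) now follow from (3).

For (c), note that $\{\lambda\}\times\mathbf B(\lambda)$ is the set
$$P_\lambda=\{p:\mu^+(p)=\lambda,\ \varphi_i^*(p)\le0\ \forall i\}.$$
For $a\ge0$, the element $y_i(a)$ fixes $P_\lambda$ pointwise, and $x_i(a)$ preserves it by (4) and (K1). Conversely, let $p=F_iq\in P_\lambda$. Then $q\in P_\lambda$, since $F_i$ does not decrease any $\varphi_j^*$. Also $p=x_i(\varphi_i(p))q$, with $\varphi_i(p)\ge-\varphi_i^*(p)\ge0$. Induction on height gives $P_\lambda=\mathfrak G(\mathbb N)t^\lambda o$. ∎

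## 4. Proof of Theorem B

Part (a) follows from Theorem A, because $(b',\zeta,b)\mapsto b'\diamondsuit_\zeta b$ is a bijection $\mathbf B\times X\times\mathbf B\to\dot{\mathbf B}$.

We use the following results of Kashiwara [K94, 3.1.1, 4.3.2, 4.3.3, 5.1.1].

- The left crystal $\dot{\mathbf B}$ is normal. It is isomorphic to $\bigsqcup_\zeta B(\infty)\otimes T_\zeta\otimes B(-\infty)$ by $b'\diamondsuit_\zeta b\mapsto b\otimes t_\zeta\otimes b'$.
- We have $(b'\diamondsuit_\zeta b)^*=b'^*\diamondsuit_{-\zeta+|b|-|b'|}b^*$.
- The right crystal operators are strict morphisms of the left crystal.

**(b)** The second result says that $\beta(p,q)^*=\beta(\Omega p,\Omega q)$. It remains to prove
$$\omega(b'\diamondsuit_\zeta b)=b\diamondsuit_{-\zeta}b'.$$

For dominant $\lambda,\lambda'$ with $\lambda-\lambda'=\zeta$, the module ${}^\omega\Lambda_{\lambda'}\otimes\Lambda_\lambda$ is generated by the tensor $\xi\otimes\eta$ of the lowest and highest weight vectors. It has the involution $u(\xi\otimes\eta)\mapsto\bar u(\xi\otimes\eta)$. Let $\mathcal L$ be the $\mathbb Z[v^{-1}]$-span of the tensors of canonical basis vectors. By [L93, 24.3.3, 25.2.1], $b'\diamondsuit_\zeta b$ is characterized as follows: for all such $\lambda,\lambda'$, it sends $\xi\otimes\eta$ to the unique fixed vector in $b'^+\xi\otimes b^-\eta+v^{-1}\mathcal L$.

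On generators one checks that $(\omega\otimes\omega)\Delta=\Delta^{\rm op}\omega$. Hence the flip of tensor factors
$${}^\omega\Lambda_{\lambda'}\otimes\Lambda_\lambda\to{}^\omega\Lambda_\lambda\otimes\Lambda_{\lambda'}$$
intertwines $u$ with $\omega(u)$. It matches the generators, and therefore the involutions. It also matches the lattices. The formula for $\omega$ follows.

**(c)** The tensor product rule gives
$$\operatorname{wt}\beta(p,q)=\mu^-(p)-\mu^-(q),\qquad \varepsilon_i(\beta(p,q))=\max(\varphi_i(p),\varphi_i(q))-\mu^-(p)_i,$$
$$\tilde f_i\beta(p,q)=\begin{cases}\beta(F_ip,q),&\varphi_i(p)>\varphi_i(q),\\ \beta(p,F_i^{-1}q),&\varphi_i(p)\le\varphi_i(q).\end{cases}\tag{7}$$
The last expression is zero if $F_i^{-1}q$ does not exist. In particular $\omega\tilde f_i=\tilde e_i\omega$.

Up to exchanging the two entries, each crystal edge joins $(p,q)$ to $(F_ip,q)$ with $\varphi_i(p)>\varphi_i(q)$. For $a=\varphi_i(p)-1$, these two pairs are $(p,x_i(a)q)$ and $(x_i(a)p,q)$. So they are equivalent for $M=\mathfrak B^+$.

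Conversely, take any $p,q,a$ and put $m=\min(a,\varphi_i(p),\varphi_i(q))$. By (7), both $(x_i(a)p,q)$ and $(p,x_i(a)q)$ lie on the $i$-string of $(x_i(m)p,x_i(m)q)$. The relation for $g=t^\nu$ is the diagonal action of $X$. This proves the assertion for $\mathfrak B^+$.

Applying $\Omega$ gives the assertion for $\mathfrak B^-$, and the two together give it for $\mathfrak G(\mathbb Z)$. Finally, $(go,ho)\mapsto\Theta(h)g$ and $g\mapsto(go,o)$ induce mutually inverse maps between equivalence classes and double cosets. ∎

### Computing with right components

The left crystal structure and $\omega$ descend to the set of right components. For $g$ as in (1), denote the right component of $\beta(go,o)$ by
$$[g]=[\mu;\ i_1^{z_1}\cdots i_n^{z_n}].$$
It has weight $\mu$.

**Lemma 2.**

(a) A letter $i^z$ may be added or deleted at the right end if $z\ge0$, and at the left end if $z\ge\mu_i$.

(b) $\omega[g]=[-\mu;\ i_n^{z_n-\mu_{i_n}}\cdots i_1^{z_1-\mu_{i_1}}]$.

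(c) Let $m$ be the minimum of $0$, $\mu_i$ and the $z_l$ with $i_l=i$. Then $\varepsilon_i[g]=-m$. By (a), we may assume that a letter $i^m$ occurs. Then for $0\le k\le\mu_i-m$ we have $\tilde f_i^{\,k}[g]=[g']$, where $g'$ is given by (2) with
$$d_l=\min\big(\{k\}\cup\{z_r-m:\ r\le l,\ i_r=i\}\big).$$

*Proof.* Parts (a) and (b) follow from Theorem B and (R2). For (c), apply Lemma 1 with $a=\mu_i-m-k$, for any $k\ge0$. Then $c_n=m\le0$, so $x_i(a)go=g'o$, and $\mu^-$ has dropped by $k\alpha_i$. By (3),
$$\varphi_i(go)=\mu_i-m,\qquad g'o=F_i^k(go).\tag{8}$$
Since $\mu_i-m\ge0=\varphi_i(o)$, the tensor product rule gives the result. ∎

## 5. Proof of Theorem C

Let $e\in\mathcal U_{\mathbb Z}$ have all exponents zero. Let $G$ be the split group with the dual root datum, with opposite Borel subgroups $B^\pm$. For a word $A$, let $A^+$ and $A^-$ be the corresponding products of $x$'s and of $y$'s. We use four facts from [L22, 1.10, 2.2, 3.9, 3.10, 4.6, 5.2, 5.11].

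- **(L1)** $\Phi$ fixes $e$. It is induced by the involution over $\mathcal K_{>0}$ defined by $(A^-)^{-1}B^+A^-=(\Phi(A)^+)^{-1}B^-\Phi(A)^+$.
- **(L2)** Along a reduced word ending in $i$, the last exponent of $\Phi(A)$ is minus the least exponent of the letter $i$ in $A$.
- **(L3)** $\mathbf u(e)=1$. Along a reduced word beginning with $i$, the operator $\tilde f_i$ raises the first exponent by one.
- **(L4)** $\beta_\lambda(b_1,b_2)\equiv b_1^-1_\lambda b_2^{*+}$ modulo the ideal $\dot U[>\lambda]$, and $\sharp\beta_\lambda(b_1,b_2)=\beta_\lambda(b_2,b_1)$. This ideal consists of the elements that act nontrivially on $\Lambda_{\lambda'}$ only if $\lambda'>\lambda$. It is spanned by a subset of $\dot{\mathbf B}$.

Let $\mathcal D=\{A\in\mathcal U_{\mathbb Z}:A\,i^0=A\ \forall i\}$. This is a left ideal of $\mathfrak U(\mathbb Z)$. The condition $A\,i^0=A$ says that the last exponent of $A$, along a word ending in $i$, is nonpositive. So $\mathcal D=\Phi(\mathcal U_{\mathbb N})$ by (L2), and $D:\mathbf B\to\mathcal D$ is a bijection.

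**Lemma 3.** For $b\in\mathbf B$, the point $D(b)^-o$ is $(|b|,b)$.

*Proof.* The point has $\mu^-=0$, so only its second coordinate needs checking. This is clear for $b=1$.

Assume it for $b$. Put $A=D(b)$, and let $m$ be the least exponent of $i$ in $A$. Then $m\le0$. Lemma 1 gives
$$x_i(-m-1)A^-=t^{-\alpha_i}A'^-x_i(-m),$$
and by (2) the least exponent of $i$ in $A'$ is $m-1$. By (8), the second coordinate of $A'^-o$ is $\tilde f_ib$.

Lift this identity to $G(\mathcal K)$. By (L1), the lifts satisfy $\Phi(A)^+=\Phi(A')^+\mathsf x_i(c)$ for some $c\in\mathcal K_{>0}$. So along a reduced word ending in $i$, the elements $\Phi(A)$ and $\Phi(A')$ differ only in the last exponent. By (L2), these last exponents are $-m$ and $-m+1$. By (L3), $A'=D(\tilde f_ib)$. This completes the induction. ∎

**Lemma 4.** The element $\beta_\lambda(b_1,b_2)$ lies in the right component of $b_1^-1_\lambda$.

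*Proof.* We have $\beta_\lambda(b_1,1)=b_1^-1_\lambda$, and $\sharp$ exchanges left and right components. So it suffices to show that, for fixed $b_2$, all the $\beta_\lambda(b_1,b_2)$ lie in one left component.

Put $\zeta=\lambda-|b_2|$. Map $\dot U1_\zeta$ onto $V={}^\omega\Lambda_\nu\otimes\Lambda_{\nu+\zeta}$, with $\nu$ so large that none of these finitely many elements maps to zero. This map respects canonical bases and crystal operators. The image $V'$ of $\dot U[>\lambda]1_\zeta$ is spanned by canonical basis vectors.

The image $w$ of $1_\lambda b_2^{*+}$ in $V/V'$ is a highest weight vector, since $E_i1_\lambda\in\dot U[>\lambda]$. By (L4), our elements map to the vectors $b_1^-w$. These form the canonical basis of a copy of $\Lambda_\lambda$. The crystal of $\Lambda_\lambda$ is connected, and Kashiwara operators commute with module maps. The lemma follows. ∎

Now work in the monoid $X\ltimes\mathfrak U(\mathbb Z)$, in which $At^\nu=t^\nu A[\nu]$. It acts on $\mathrm{Gr}$ through $\mathfrak B^-$, and it has the antiautomorphism $\Theta(t^\nu A)=A^{\rm op}t^{-\nu}$. By Lemma 3,
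$$\gamma(p)=t^{\mu^-(p)}D(b(p))$$
is the unique element $t^\nu A$ with $A\in\mathcal D$ that sends $o$ to $p$. Such elements form a left ideal, so $\gamma(gp)=g\gamma(p)$. By Theorem B(c), the element
$$L(p,q)=\Theta(\gamma(q))\,\gamma(p)$$
depends only on the right component of $\beta(p,q)$.

If $\beta(p,q)=b'\diamondsuit_\zeta b$, then
$$L(p,q)=t^\mu\,D(b')^{\rm op}[\mu]\cdot D(b).$$
On the other hand, $b_1^-1_\lambda=\beta(p_1,o)$ with $p_1=(\lambda,b_1)\in P_\lambda$. Every $y_i(0)$ fixes $p_1$, so
$$L(p_1,o)=e\,\gamma(p_1)=\gamma(p_1)=t^{\lambda-|b_1|}D(b_1).$$
By Lemma 4 these two values agree. This proves the formulas for $b_1$ and $\lambda$. The formula for $b_2$ follows by applying the first one to
$$\sharp(b'\diamondsuit_\zeta b)=b^*\diamondsuit_\mu b'^*=\beta_\lambda(b_2,b_1).$$

Since $L$ determines $\lambda$, this weight is constant on right components. By $\sharp$ it is also constant on left components. By Lemma 4 and its proof, all $\beta_\lambda(b_1,b_2)$ lie in the two-sided component of $1_\lambda=\beta(t^\lambda o,o)$. The last assertion now follows from Theorem B(c). ∎

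For $\mathfrak{sl}_2$ we have $D(\theta^{(n)})=i^{-n}$. The theorem assigns to $\theta^{(m)}\diamondsuit_\zeta\theta^{(n)}$ the weight $\lambda=\max(\zeta+2m,\,2n-\zeta)$. This agrees with the known basis elements $F^{(n)}1_{\zeta+2m}E^{(m)}$ and $E^{(m)}1_{\zeta-2n}F^{(n)}$.

## 6. Proof of Theorem D

Here $\alpha_1=(2,-1,-3)$, $\alpha_2=(-1,2,-3)$ and $\alpha_3=(-3,-3,2)$. The Weyl group is the free product of the symmetric group $W_{\{1,2\}}$ of order six and the group $W_{\{3\}}$ of order two. Put
$$\beta=\beta\big(t^\mu y_2(12)y_3(0)y_1(-18)\,o,\ o\big),\qquad \Gamma=[(-36,30,2);\ 2^{12}\,3^0\,1^{-18}].$$
Thus $\Gamma$ is the right component of $\beta$. All assertions of the theorem can be checked on right components.

Lemma 2 gives
$$\tilde f_3\Gamma=[(-33,33,0);\ 2^{15}3^{-1}1^{-18}],\qquad \tilde f_2^{33}\tilde f_3\Gamma=[(0,-33,99);\ 3^{44}1^{-3}2^{-15}].$$
The right component of $1_\mu$ is $[\mu;\emptyset]$, and
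$$\tilde f_3[\mu;\emptyset]=[(-33,33,0);\ 3^{-1}],\qquad \tilde f_2^{33}\tilde f_3[\mu;\emptyset]=[(0,-33,99);\ 3^{98}2^{-33}].$$
The two values of $\varepsilon_1$ are therefore $3$ and $0$. It remains to prove that $\Gamma$ is extremal. We reduce this to a finite check.

In an expression $[\nu;i_1^{z_1}\cdots i_n^{z_n}]$, give the $l$-th letter position $l$. Regard $\nu$ as three further letters $1^{\nu_1},2^{\nu_2},3^{\nu_3}$, all in position $0$. Let $J$ be $\{1,2\}$ or $\{3\}$. Call the expression *$J$-safe* if every letter $j^{z'}$ with $j\in J$ satisfies both of the following conditions:

- $z'\ge0$;
- $z+2z'\ge0$ for every letter $i^z$ with $i\notin J$ in the same or a later position.

A right component is $J$-safe if it has such an expression. It then has $\varepsilon_j=0$ for all $j\in J$.

**Lemma 5.** If $C$ is $J$-safe and $1\ne w\in W_J$, then $S_wC$ is $(I\setminus J)$-safe. Moreover $S_wC$ lies at an end of its $i$-string for every $i\in I$.

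*Proof.* By normality, $C$ behaves under the operators indexed by $J$ as a highest weight element of finite type. So $S_wC$ lies at an end of its $j$-string for each $j\in J$. Also, following a reduced word for $w$, each step is an operator $\tilde f_j^{\,k}$ applied to an element with $\varepsilon_j=0$ whose weight has $j$-th coordinate $k$.

Append letters $j^0$ at the right end, one for each step, in the order of use. This preserves safety. Each appended letter is unchanged before its step, so Lemma 2(c) applies at every step with $m=0$. Let $\bar d_l$ be the sum of the numbers $d_l$ over all steps. Then $\bar d_0\ge\bar d_1\ge\dots\ge0$.

Consider a letter $i^z$ with $i\notin J$ in position $l\ge0$. By safety, the first step alone gives $2\bar d_l\ge-z$. By (2), its final exponent is
$$z+3\bar d_l\ge\bar d_l.$$
A letter with index in $J$ has final exponent at least $-2\bar d_{l-1}$ if its position is $l\ge1$, and at least $-2\bar d_0$ if its position is $0$. Since $\bar d_l$ is weakly decreasing, the final expression is $(I\setminus J)$-safe. In particular $\varepsilon_i(S_wC)=0$ for $i\notin J$. ∎

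Let $\Pi=[(30,6,-124);\ 1^{12}2^03^{-54}]$. It has $\varepsilon_1=\varepsilon_2=0$. Lemma 2 computes its $W_{\{1,2\}}$-orbit as follows.

| Element | Expression | Image under $\omega$, where needed |
|---|---|---|
| $\Pi$ | $[(30,6,-124);\ 1^{12}2^03^{-54}]$ | $[(-30,-6,124);\ 3^{70}2^{-6}1^{-18}]$ |
| $S_1\Pi$ | $[(-30,36,-34);\ 2^{12}3^{-18}1^{-12}]$ | $[(30,-36,34);\ 1^{18}3^{16}2^{-24}]$ |
| $S_2\Pi$ | $[(36,-6,-106);\ 1^{18}2^{-6}3^{-54}]$ | $[(-36,6,106);\ 3^{52}2^01^{-18}]$ |
| $S_2S_1\Pi$ | $[(6,-36,74);\ 3^{18}1^02^{-12}]$ | |
| $S_1S_2\Pi=\Gamma$ | $[(-36,30,2);\ 2^{12}3^01^{-18}]$ | |
| $S_2S_1S_2\Pi$ | $[(-6,-30,92);\ 3^{36}1^{-6}2^{-12}]$ | |

By normality, all six lie at ends of their $1$-strings and $2$-strings. We also have $\varepsilon_3(\Gamma)=0$. Each of the other five is $\{3\}$-safe or has a $\{3\}$-safe image under $\omega$.

The involution $\omega$ reverses strings, so it commutes with every $S_w$. Applying Lemma 5 repeatedly, we conclude that $S_w\Gamma$ lies at an end of every string whenever the free product normal form of $w$ does not end on the right in $s_3$.

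Finally, let $\tau$ be the diagram automorphism exchanging $1$ and $2$. Lemma 2 gives
$$S_3\Gamma=[(-30,36,-2);\ 2^{18}3^{-2}1^{-18}]=\tau\omega\Gamma .$$
If $w=w's_3$ in normal form, then $S_w\Gamma=\tau\omega S_{\tau(w')}\Gamma$, and the previous case applies to $\tau(w')$. Hence $\Gamma$ is extremal, and so is $\beta$. ∎
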